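\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Linear independence of alternating multizeta values]{A short proof of the linear independence of alternating multizeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}_{\theta}}
\newcommand{\kb}{\overline{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\be}{\boldsymbol{\epsilon}}
\newcommand{\AZ}{\mathcal{AZ}}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\begin{abstract}
Harada proved that every linear relation with algebraic coefficients among monomials of alternating multizeta values in positive characteristic comes from rational relations within single weights. We give a short proof which uses neither $t$-motives nor the Anderson--Brownawell--Papanikolas criterion. It rests on one simultaneous approximation and one Moore determinant.
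\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
This paper concerns the {\it alternating multizeta values} (AMZVs) of Harada \cite{H}. With the notation of \S\ref{No}, the value attached to $\fs=(s_1,\ldots,s_r)\in\N^r$ and $\be=(\epsilon_1,\ldots,\epsilon_r)\in(\F_q^{\times})^r$ is
\[
\zeta_A(\fs;\be)=\sum_{\substack{a_1,\ldots,a_r\in A_+\\ \deg a_1>\cdots>\deg a_r\geq0}}\frac{\epsilon_1^{\deg a_1}\cdots\epsilon_r^{\deg a_r}}{a_1^{s_1}\cdots a_r^{s_r}}\in k_\infty .
\]
Its weight is $s_1+\cdots+s_r$, and the weight of a monomial of AMZVs is the sum of the weights of its factors. We give a new proof of the main theorem of \cite{H}, in both of its forms (\cite[Theorems 4.7 and 4.10]{H}).
\begin{itemize}
\item[(A).] Linear independence (Theorem \ref{main}). Choose a $k$-linearly independent set of monomials in each of several distinct weights. Then these monomials and $1$ are together linearly independent over $\kb$.
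\item[(B).] Direct sum (Theorem \ref{graded}). The $\kb$-algebra generated by the AMZVs is graded by weight and defined over $k$.
\end{itemize}

For Euler's real multizeta values, the analogue of (B) is a strong form of Goncharov's conjecture. For Thakur's multizeta values \cite{Th}, which are the case $\be=(1,\ldots,1)$, both statements are due to Chang \cite{C}. Harada extended Chang's method to arbitrary $\be$. The relations within one weight were later determined by Im, Kim, Le, Ngo Dac and Pham \cite{IKLNP}.

The method of \cite{C,H} realizes the values as periods of pre-$t$-motives, following Anderson and Thakur \cite{AT1}. One shows that the trivializing series are entire, and checks the so-called MZ property for them and their Kronecker products. Then the criterion of Anderson, Brownawell and Papanikolas \cite[Theorem 3.1.1]{ABP} (the ABP criterion) is applied twice, first to separate the weights and then to descend a minimal relation from $\kb$ to $k$. The transcendence argument lies inside that criterion, whose proof uses Siegel's lemma, a Liouville inequality and the Schwarz--Jensen formula. We know of no earlier proof of (A) that avoids it. For Carlitz logarithms, Denis \cite{De} and Estienne \cite{Es} use Mahler's method instead, and rely on analogues of Nishioka's theorem.

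Our proof quotes no transcendence theorem. The proof of (A) occupies \S\ref{secdiff} and \S\ref{seclin}. Its inputs are the Anderson--Thakur formula for power sums and three textbook facts: the product formula, the Riemann--Roch theorem and the Moore determinant. There are two simplifications.
\begin{itemize}
\item[(i)] Relations among values are lifted to relations among series by Dirichlet's simultaneous approximation (Proposition \ref{lift}). We take numerators whose coefficients have poles at only one place. Their Frobenius twists then stay bounded at all other places, so the size of the approximation never has to be estimated. For this reason we need no Siegel lemma, no count of zeros and no entire functions.
\item[(ii)] A single Moore determinant contradicts the lifted relation. No second lifting and no separate descent from $\kb$ to $k$ is needed.
\end{itemize}
Section \ref{secfund} is used only to pass from (A) to (B) and to transcendence. The Appendix, which is not used elsewhere, shows that (i) also gives the full ABP criterion in a few more lines.

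Several ingredients are borrowed. The series of \S\ref{secdiff} and their difference equation are those of \cite{AT1,H} with the period factor removed; Denis \cite{De} deforms the denominators in the same way. Specializing at $t=\theta^{q^n}$ to isolate the top weight is Chang's idea \cite[\S4.1]{C}. Propagating a relation along a difference equation is the starting point of both \cite{ABP} and Mahler's method. The module $W$ in the proof of Proposition \ref{lift} is a linear counterpart of the ideal of eventually vanishing polynomials used by Adamczewski and Faverjon \cite{AF}. Testing a linear relation against simultaneous approximations goes back to Hermite. The arguments of \S\ref{secfund} are condensed from \cite{T,T1,H}.

\section{Notations and Definitions}\label{No}
The following symbols are used throughout.
\begin{itemize}
\setlength{\leftskip}{1.0cm}
\item[$\F_q$] \quad the field with $q$ elements, of characteristic $p$.
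\item[$A$, $A_+$] \quad the ring $\F_q[\theta]$ and its set of monic elements.
\item[$k$, $k_\infty$] \quad the fields $\F_q(\theta)$ and $\F_q((1/\theta))$.
\item[$\mathbb{C}_\infty$] \quad a completed algebraic closure of $k_\infty$, with $|\theta|_\infty=q$.
\item[$\kb$] \quad the algebraic closure of $k$ in $\mathbb{C}_\infty$.
\item[$\TT$] \quad the ring of series $\sum a_it^i\in\mathbb{C}_\infty[[t]]$ with $|a_i\theta^i|_\infty\to0$.
\item[$\LL_d$] \quad the polynomial $(t-\theta^q)(t-\theta^{q^2})\cdots(t-\theta^{q^d})$, with $\LL_0=1$.
\item[$S_d(s)$] \quad the sum of $a^{-s}$ over the $a\in A_+$ of degree $d$.
\end{itemize}
The value $\zeta_A(\fs;\be)$ is the limit as $d\to\infty$ of
\[
S_{<d}(\fs;\be):=\sum_{d>d_1>\cdots>d_r\geq0}\ \prod_{i=1}^r\epsilon_i^{d_i}S_{d_i}(s_i).
\]

For $g=\sum a_it^i\in\TT$ and $n\geq0$ put
\[
g^{(n)}:=\sum a_i^{q^n}t^i,\qquad \|g\|:=\max_i|a_i|_\infty,\qquad \|g\|_\theta:=\max_i|a_i\theta^i|_\infty .
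\]
Both norms are ultrametric and multiplicative, $\|g\|\leq\|g\|_\theta$, and $\TT$ is complete for $\|\cdot\|_\theta$. Directly from the definitions, $g^{(n)}$ converges at $t=\theta^{q^n}$ and
\begin{gather}
g^{(n)}(\theta^{q^n})=g(\theta)^{q^n},\label{tw1}\\
|g^{(n)}(\theta)|_\infty\leq\|g^{(n)}\|_\theta\leq\|g\|^{q^n-1}\|g\|_\theta .\label{tw2}
\end{gather}
In particular $g\mapsto g^{(n)}$ is a continuous ring endomorphism of $\TT$. Matrices are twisted entrywise, and a norm of a matrix is the maximum over its entries.

We use the following formula for power sums.

\begin{thm}[{Anderson--Thakur \cite[\S3.7]{AT}, see also \cite{AT1}}]\label{at}
For every $s\in\N$ there are $\Gamma_s\in A\setminus\{0\}$ and $H_{s-1}\in A[t]$ such that $\deg_\theta H_{s-1}<sq/(q-1)$ and
\[
H_{s-1}^{(d)}(\theta)/\LL_d(\theta)^s=\Gamma_sS_d(s)\qquad\text{for all }d\geq0 .
\]
\end{thm}
This is often written $(H_{s-1}\Omega^s)^{(d)}(\theta)=\Gamma_sS_d(s)/\tilde\pi^s$. The two forms agree because $\Omega^{(d)}=\Omega/\LL_d$ and $\Omega(\theta)=1/\tilde\pi$. We shall not need $\Omega$ or $\tilde\pi$.

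\section{Fundamental properties}\label{secfund}
For completeness we prove the two properties of AMZVs that enter Theorem \ref{graded} and Corollary \ref{trans}. Theorem \ref{main} does not depend on them.

\subsection{Non-vanishing}
\begin{prop}\label{nonvan}
No AMZV is zero.
\end{prop}
\begin{proof}
Thakur \cite{T} proved that $|S_d(s)|_\infty>|S_{d+1}(s)|_\infty$ for all $d\geq0$ and $s\in\N$. So among the terms $\prod_i\epsilon_i^{d_i}S_{d_i}(s_i)$ of $\zeta_A(\fs;\be)$, the one with $(d_1,\ldots,d_r)=(r-1,\ldots,0)$ is strictly larger than all the others.
\end{proof}

\subsection{Sum-shuffle relations}
Chen \cite[Theorem 3.1]{HJC} proved that for $a,b\in\N$ there are $\Delta^j_{a,b}\in\F_p$ such that, for all $d\geq0$,
\begin{equation}\label{chen}
S_d(a)S_d(b)=S_d(a+b)+\sum_{0<j<a+b}\Delta^j_{a,b}\,S_d(a+b-j)\,S_{<d}(j;1).
\end{equation}

\begin{prop}\label{shuffle}
A product of two AMZVs of weights $w$ and $w'$ lies in the $\F_p$-span of the AMZVs of weight $w+w'$.
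\end{prop}
\begin{proof}
We work with sequences $x=(x_d)_{d\geq0}$ and put $(\partial x)_d=x_{d+1}-x_d$. Let $\mathcal S_0=\F_p$. For $w\geq1$, let $\mathcal S_w$ be the $\F_p$-span of the sequences $S_{<d}(\fs;\be)$ of weight $w$. Let $\mathcal D_w$ be the $\F_p$-span of the sequences $\epsilon^dS_d(s)z_d$ with $\epsilon\in\F_q^\times$, $1\leq s\leq w$ and $z\in\mathcal S_{w-s}$. By the definition of $S_{<d}$, a sequence $x$ lies in $\mathcal S_w$ if and only if $x_0=0$ and $\partial x\in\mathcal D_w$.

We show $\mathcal S_w\mathcal S_{w'}\subset\mathcal S_{w+w'}$ by induction on $w+w'$; letting $d\to\infty$ then gives the proposition. We may assume $w,w'\geq1$. For $x\in\mathcal S_w$ and $y\in\mathcal S_{w'}$ we have $(xy)_0=0$ and
\[
\partial(xy)=x\,\partial y+y\,\partial x+\partial x\,\partial y .
\]
Apply \eqref{chen} to the last term. The right side becomes an $\F_p$-linear combination of sequences $\epsilon^dS_d(s)z_d$, where $s\geq1$ and $z$ is a product of elements of spaces $\mathcal S_i$ whose indices add up to $w+w'-s$. By induction $z\in\mathcal S_{w+w'-s}$. Hence $\partial(xy)\in\mathcal D_{w+w'}$.
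\end{proof}

\section{Difference equations for AMZVs}\label{secdiff}
In this section we write monomials of AMZVs as values of series in $\TT$ and compare these series with their twists.

For $j\geq1$ the polynomial $t-\theta^{q^j}$ is a unit of $\TT$ with $\|t-\theta^{q^j}\|_\theta=q^{q^j}$. Hence $\|\LL_d\|_\theta=q^{(q^{d+1}-q)/(q-1)}$. By \eqref{tw2} and the degree bound in Theorem \ref{at},
\[
\bigl\|H_{s-1}^{(d)}/\LL_d^s\bigr\|_\theta=O\Bigl(\bigl(\|H_{s-1}\|\,q^{-sq/(q-1)}\bigr)^{q^d}\Bigr)\longrightarrow0\qquad(d\to\infty).
\]
Therefore the sum
\[
L(\fs;\be):=\sum_{d_1>\cdots>d_r\geq0}\ \prod_{i=1}^r\frac{\epsilon_i^{d_i}H_{s_i-1}^{(d_i)}}{\LL_{d_i}^{s_i}}
\]
converges in $\TT\cap k_\infty[[t]]$, and Theorem \ref{at} gives
\begin{equation}\label{value}
L(\fs;\be)|_{t=\theta}=\Gamma_{s_1}\cdots\Gamma_{s_r}\,\zeta_A(\fs;\be).
\end{equation}

\begin{defn}
An {\it $L$-monomial} is a formal product of series $L(\fs;\be)$. Its weight is the sum of the weights of the indices $\fs$. The empty product $1$ has weight $0$.
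\end{defn}
There are finitely many $L$-monomials of each weight.

\begin{prop}\label{diff}
Let $f_1,\ldots,f_h$ be $L$-monomials of weight $w\geq1$, let $f_{h+1},\ldots,f_m$ be all the $L$-monomials of weight less than $w$, and put $f=(f_1,\ldots,f_m)^{\rm tr}$. There are $c_1,\ldots,c_h\in\F_q^\times$, a constant $C_0\geq1$ and matrices $\Phi_n\in\Mat_m(A[t])$ such that, for all $n\geq1$:
\begin{itemize}
\item[(i)] $\LL_n^wf=\Phi_nf^{(n)}$;
\item[(ii)] for $j\leq h$, the $j$-th column of $\Phi_n$ is $c_j^n$ times the $j$-th unit vector;
\item[(iii)] the other columns of $\Phi_n$ vanish at $t=\theta^{q^n}$;
\item[(iv)] $|\Phi_n(\theta)|_\infty\leq C_0^{q^n}$.
\end{itemize}
\end{prop}
\begin{proof}
Split the sum $L=L(\fs;\be)$ into the terms with $d_r\geq1$ and those with $d_r=0$. Since $\LL_{d+1}=(t-\theta^q)\LL_d^{(1)}$, we get
\[
(t-\theta^q)^{s_1+\cdots+s_r}L=\epsilon_1\cdots\epsilon_r\,L^{(1)}+\epsilon_1\cdots\epsilon_{r-1}(t-\theta^q)^{s_r}H_{s_r-1}\,L_-^{(1)} .
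\]
Here $L_-$ is the series obtained by deleting $s_r$ and $\epsilon_r$, and $L_-=1$ if $r=1$. Multiplying such identities, we see that an $L$-monomial $g$ of weight $w'$ satisfies
\[
(t-\theta^q)^{w'}g=c\,g^{(1)}+(t-\theta^q)\sum_i b_i\,g_i^{(1)},
\]
where $c\in\F_q^\times$, $b_i\in A[t]$, and the $g_i$ are $L$-monomials of weight less than $w'$. Write this identity for each $g=f_j$ and multiply it by $(t-\theta^q)^{w-w'}$. The result is a matrix $\Phi=\Phi_1$ satisfying (i)--(iii) for $n=1$.

Put $\Phi_n=\Phi\,\Phi^{(1)}\cdots\Phi^{(n-1)}$. Then (i) and (ii) follow by iteration. Property (iii) holds because the last $m-h$ columns of the factor $\Phi^{(n-1)}$ are divisible by $t-\theta^{q^n}$. Finally \eqref{tw2} gives $\|\Phi^{(i)}\|_\theta\leq\|\Phi\|_\theta^{q^i}$, so (iv) holds with $C_0=\|\Phi\|_\theta$.
\end{proof}

\section{Linear independence of monomials of AMZVs}\label{seclin}

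\subsection{Lifting by simultaneous approximation}
Let $K\subset\kb$ be a finite extension of $k$. For each place $u\mid\infty$ of $K$, let $|\cdot|_u$ be the absolute value at $u$ with $|\theta|_u=q$. Put $e_u=[K_u:k_\infty]$ and $e=\sum_{u\mid\infty}e_u$. Let $v$ be the place given by the inclusion $K\subset\mathbb C_\infty$, so that $|\cdot|_v=|\cdot|_\infty$ and $k_\infty\subset K_v\subset\mathbb C_\infty$. Let $B$ be the ring of elements of $K$ with no pole outside $v$. Its elements are integral over $A$.

We recall two standard facts (see \cite[Chapters IV and VI]{W}).
\begin{itemize}
\item[(PF)] By the product formula, $\prod_{u\mid\infty}|y|_u^{e_u}\geq1$ for every nonzero $y\in K$ integral over $A$.
\item[(RR)] By the Riemann--Roch theorem, $K_v/B$ is compact. Thus the $\F_q$-vector space $G_\delta:=K_v/(B+\{x\in K_v:|x|_v\leq\delta\})$ is finite for every $\delta>0$.
\end{itemize}

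\begin{prop}\label{lift}
Let $f\in\Mat_{m\times1}(\TT\cap K_v[[t]])$ and $C\geq1$. For each $n\geq1$, let $\rho_n\in\Mat_{1\times m}(K)$ have entries integral over $A$ and satisfy
\[
\rho_nf^{(n)}(\theta)=0,\qquad |\rho_n|_u\leq C^{q^n}\quad\text{for all }u\mid\infty .
\]
Then for every large $n$ there is $P\in\Mat_{1\times m}(\kb[t])$ with $Pf=0$ and $P^{(n)}(\theta)=\rho_n$.
\end{prop}
\begin{proof}
Consider the $K[t]$-module
\[
W:=\{R\in\Mat_{m\times1}(K[t])\ :\ \rho_nR^{(n)}(\theta)=0\text{ for all large }n\}.
\]

{\it Step 1. If $0<\delta<C^{-e}$, there are $Q\in A[t]\setminus\{0\}$ and $R\in W$ with $\|Qf-R\|\leq\delta$.}

For $Q\in A[t]$ the coefficients of $Qf$ tend to $0$. Reducing them to $G_\delta$ therefore defines an $\F_q[t]$-linear map $A[t]\to G_\delta[t]^m$. The source has infinite rank, and the target has finite rank by (RR). Take $Q\neq0$ in the kernel. Then $\|Qf-R\|\leq\delta$ for some $R\in\Mat_{m\times1}(B[t])$.

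To see that $R\in W$, consider
\[
y_n:=\rho_nR^{(n)}(\theta)=\rho_n\,(R-Qf)^{(n)}(\theta).
\]
The coefficients of $R^{(n)}$ lie in $B$. So the first expression shows that $y_n$ is an element of $K$ integral over $A$, and that $|y_n|_u\leq C^{q^n}q^{\deg_tR}$ for $u\mid\infty$, $u\neq v$. The second expression and \eqref{tw2} give $|y_n|_v=O((C\delta)^{q^n})$. Since $\delta<1$, we obtain
\[
\prod_{u\mid\infty}|y_n|_u^{e_u}=O\bigl((C^e\delta)^{q^n}\bigr)\longrightarrow0\qquad(n\to\infty).
\]
By (PF), $y_n=0$ for all large $n$.

{\it Step 2. If $P\in\Mat_{1\times m}(K[t])$ annihilates $W$, then $Pf=0$.}

Take $Q$ and $R$ from Step 1. Since $\|Q\|\geq1$,
\[
\|Pf\|\leq\|Q\,Pf\|=\|P(Qf-R)\|\leq\|P\|\,\delta ,
\]
and $\delta$ is arbitrarily small.

{\it Step 3. Specialization.}

Choose a basis $R_1,\ldots,R_r\in W$ of the $K(t)$-span of $W$, and a basis $P_1,\ldots,P_{m-r}\in\Mat_{1\times m}(K[t])$ of its annihilator. A nonzero $D\in K[t]$ has finitely many roots, so $D^{(n)}(\theta)=D(\theta^{q^{-n}})^{q^n}\neq0$ for large $n$. Apply this to a nonzero maximal minor of each of the two families. For large $n$, the $R_i^{(n)}(\theta)$ are then linearly independent, and the $P_j^{(n)}(\theta)$ form a basis of their annihilator. This annihilator contains $\rho_n$ for large $n$, because $R_i\in W$. Write $\rho_n=\sum_j\lambda_j^{q^n}P_j^{(n)}(\theta)$ with $\lambda_j\in\kb$. By Step 2, $P=\sum_j\lambda_jP_j$ has the required properties.
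\end{proof}

\subsection{The main theorem}
For $w\in\N$, let $AZ_w$ be the finite set of monomials of AMZVs of weight $w$.

\begin{thm}\label{main}
Let $w_1,\ldots,w_l$ be distinct positive integers, and for each $i$ let $V_i\subset AZ_{w_i}$ be linearly independent over $k$. Then the family consisting of $1$ and the elements of $V_1,\ldots,V_l$ is linearly independent over $\kb$.
\end{thm}
\begin{proof}
Suppose that there is a nontrivial relation. Among the sets $V_i$ that occur in it with a nonzero coefficient, let $V$ be the one of largest weight $w$. By \eqref{value}, there are $L$-monomials $f_1,\ldots,f_h$ of weight $w$ whose values at $\theta$ are the elements of $V$, up to factors in $k^\times$. Take $f$, $c_j$ and $\Phi_n$ as in Proposition \ref{diff}; (i)--(iv) below refer to that proposition. By \eqref{value} again, the relation takes the form
\[
\rho f(\theta)=0,\qquad\rho=(\alpha_1,\ldots,\alpha_m)\in\Mat_{1\times m}(\kb),\qquad(\alpha_1,\ldots,\alpha_h)\neq0 .
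\]
After multiplying by a nonzero element of $A$, we may assume that all $\alpha_j$ are integral over $A$.

Put $K=k(\alpha_1,\ldots,\alpha_m)$ and $\rho_n=\rho\,\Phi_n(\theta)$. By (i) and (iv), the hypotheses of Proposition \ref{lift} hold. By (ii), the first $h$ entries of $\rho_n$ are the $\alpha_jc_j^n$, which are not all zero. So there is $P=(p_1,\ldots,p_m)\in\Mat_{1\times m}(\kb[t])$ with
\[
Pf=0,\qquad(p_1,\ldots,p_h)\neq0 .
\]

Fix this $P$. By (i), $P\,\Phi_nf^{(n)}=0$ for every $n\geq1$. Evaluating at $t=\theta^{q^n}$ and using (ii), (iii) and \eqref{tw1}, we get
\[
\sum_{j=1}^hp_j(\theta^{q^n})\,c_j^n\,f_j(\theta)^{q^n}=0 .
\]
Write $p_j=\sum_{i=0}^Np_{ij}t^i$, and put $x_{ij}=\theta^if_j(\theta)\in k_\infty$ and $\tilde q=q^{q-1}$. For $n=\nu(q-1)$ we have $c_j^n=1$, so
\begin{equation}\label{moore}
\sum_{j=1}^h\sum_{i=0}^Np_{ij}\,x_{ij}^{\tilde q^{\,\nu}}=0\qquad(\nu=1,\ldots,h(N+1)).
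\end{equation}
The $x_{ij}$ are linearly independent over $\F_q$, because $V$ is linearly independent over $k$. They remain so over $\F_{\tilde q}$, since an $\F_q$-basis of $\F_{\tilde q}$ is linearly independent over $k_\infty=\F_q((1/\theta))$. The determinant of the square system \eqref{moore} is the $\tilde q$-th power of the Moore determinant of the $x_{ij}$, and the Moore determinant of $\F_{\tilde q}$-linearly independent elements is nonzero \cite[\S1.3]{Goss}. Hence $p_1=\cdots=p_h=0$, a contradiction.
\end{proof}

\begin{nota}
Write $\AZ$ and $\overline{\AZ}$ for the algebras that the AMZVs generate over $k$ and over $\kb$. Write $\AZ_w$ and $\overline{\AZ}_w$ for the spans of the AMZVs of weight $w$ over $k$ and over $\kb$.
\end{nota}

\begin{thm}\label{graded}
\leavevmode
\begin{itemize}
\item[(i)] The algebra $\overline{\AZ}$ is graded by weight: $\overline{\AZ}=\kb\oplus\bigoplus_{w\in\N}\overline{\AZ}_w$.
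\item[(ii)] The natural map $\kb\otimes_k\AZ\to\overline{\AZ}$ is an isomorphism.
\end{itemize}
\end{thm}
\begin{proof}
Proposition \ref{shuffle} gives $\AZ_w\AZ_{w'}\subset\AZ_{w+w'}$. Choose a $k$-basis of each $\AZ_w$ consisting of AMZVs of weight $w$. Together with $1$, these bases span $\AZ$ over $k$ and $\overline{\AZ}$ over $\kb$. By Theorem \ref{main} they form a basis of both, which proves (i) and (ii).
\end{proof}

\begin{cor}\label{trans}
Every AMZV $Z$ is transcendental over $k$.
\end{cor}
\begin{proof}
We have $Z\neq0$ by Proposition \ref{nonvan}, so Theorem \ref{main} applies to $V_i=\{Z^i\}$.
\end{proof}

\section*{Appendix. The ABP criterion}
Proposition \ref{lift} also yields the following statement, which contains \cite[Theorem 3.1.1]{ABP}.

\medskip
{\it Let $\Phi\in\Mat_m(\kb[t])$ have determinant $c(t-\theta)^s$ with $c\in\kb^\times$. Let $\psi\in\Mat_{m\times1}(\TT\cap\kb[[t]])$ satisfy $\psi=\Phi^{(1)}\psi^{(1)}$, and assume that its coefficients generate a finite extension of $k_\infty$. If $\rho\in\Mat_{1\times m}(\kb)$ and $\rho\psi(\theta)=0$, then $\rho=P(\theta)$ for some $P\in\Mat_{1\times m}(\kb[t])$ with $P\psi=0$.}

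\begin{proof}
Choose $K$ so that $\Phi$ and $\rho$ are defined over $K$ and $\psi$ is defined over $K_v$. Choose $a\in A\setminus\{0\}$ so that the coefficients of $a\Phi$ and $a\rho$ are integral over $A$. Put $M_n=(a\Phi)^{(1)}\cdots(a\Phi)^{(n)}$. Then
\[
M_n\psi^{(n)}=a^{q+\cdots+q^n}\psi .
\]
There is $C_1\geq1$ with $|(a\Phi)^{(i)}(\theta)|_u\leq C_1^{q^i}$ for all $i$ and all $u\mid\infty$, so $|M_n(\theta)|_u\leq C_1^{2q^n}$. Thus Proposition \ref{lift} applies to $f=\psi$ and $\rho_n=a\rho M_n(\theta)$. It gives $n$ and $P_0$ with $P_0\psi=0$ and $P_0^{(n)}(\theta)=\rho_n$.

Let $P_1=P_0^{(n)}\operatorname{adj}(M_n)$. Then
\[
a^{q+\cdots+q^n}P_1\psi=\det(M_n)\,(P_0\psi)^{(n)}=0,\qquad P_1(\theta)=a\det M_n(\theta)\,\rho .
\]
The roots of $\det M_n$ lie among $\theta^q,\ldots,\theta^{q^n}$, so we may take $P=P_1/(a\det M_n(\theta))$.
\end{proof}

\end{document}
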